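\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\def\PP{{\mathbf P}}
\def\CC{{\mathbf C}}
\def\ZZ{{\mathbf Z}}
\def\OO{{\mathcal O}}
\def\RR{{\mathcal R}}
\def\cP{{\mathcal P}}
\def\ord{\operatorname{ord}}
\def\pr{\operatorname{pr}}

\theoremstyle{plain}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{defnot}[theorem]{Definition/Notation}

\begin{document}

\title{The Castelnuovo-Schottky Lemma up to the Prym bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setlength{\parskip}{.1 in}

\section{Introduction}

This paper extends the Castelnuovo-Schottky Lemma of Pareschi and Popa beyond the
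extremal case. That lemma recognizes a Jacobian of dimension $g$ from points imposing
$g+1$ conditions on second order theta functions. We show that on simple abelian
varieties, for points in general position, any number of conditions up to $2g-2$ still
forces a Jacobian. The range is optimal, because Prym varieties appear at $2g-1$.

Let $(A,\Theta)$ be a complex principally polarized abelian variety (ppav) of dimension
$g\ge 3$, with $\Theta$ symmetric, and write $\Theta_z=\Theta+z$. For a finite set
$\Gamma\subset A$, let $n(\Gamma)$ be the number of conditions imposed by $\Gamma$ on a
general translate of $|2\Theta|$. A set of more than $g$ points is \emph{theta-general}
if, given $g$ of its points and one more, some translate of $\Theta$ contains the former
and misses the latter. Theorem A of \cite{pp2} says that if $\Theta$ is irreducible,
$\Gamma$ is theta-general and $|\Gamma|>n(\Gamma)=g+1$, then $A$ is a Jacobian and
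$\Gamma$ lies on an Abel-Jacobi curve.

Grushevsky \cite{gr} reached the same conclusion from a different general position
hypothesis, and his is the one we use. The system $|\Theta_p+\Theta_q|$ is the translate
of $|2\Theta|$ which fails to separate $p$ from $q$. We call $\Gamma$
\emph{Kummer-general} if, for at least one pair of distinct points $p,q\in\Gamma$, it
imposes the generic number $n(\Gamma)$ of conditions on $|\Theta_p+\Theta_q|$. This
implies $|\Gamma|>n(\Gamma)$.

\begin{theoremalpha}[Gap theorem]\label{A}
Let $(A,\Theta)$ be a simple ppav of dimension $g$, and let $\Gamma\subset A$ be a
Kummer-general set, no two of whose points differ by a torsion point. Assume that
$$n(\Gamma)\le 2g-2.$$
Then $(A,\Theta)$ is the Jacobian of a curve $C$, and there is a unique Abel-Jacobi curve
$C\subset A$ containing all but exactly $n(\Gamma)-g-1$ points of $\Gamma$.
\end{theoremalpha}

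A single linear dependence suffices here: the theorem applies to sets with
$|\Gamma|=n(\Gamma)+1$. For every $g\ge4$ it fails if $2g-2$ is replaced by $2g-1$
(Example \ref{prym}).

At the end of \cite{pp2}, \S2, it is conjectured that uniform theta-general sets with
$|\Gamma|>n(\Gamma)$ and divisor class $[2\Theta]$ satisfy $n(\Gamma)\ge 2g$. We obtain
this inequality under different generality assumptions, and with no hypothesis on the
divisor class.

\begin{theoremalpha}\label{B}
Let $(A,\Theta)$ be a simple ppav of dimension $g$ which is not a Jacobian, and let
$\Gamma$ be a Kummer-general set with $|\Gamma|\ge n(\Gamma)+2$. Assume that the
differences between one point of $\Gamma$ and the others are linearly independent over
$\ZZ$. Then $n(\Gamma)\ge 2g$.
\end{theoremalpha}

Equality is attained on Abel-Prym curves. Finally, the first step beyond the extremal case
needs neither theta-generality nor Kummer-generality.

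\begin{theoremalpha}\label{C}
Let $(A,\Theta)$ be a simple ppav of dimension $g$, and let $\Gamma$ be a finite set, no
two of whose points differ by a torsion point. If $n(\Gamma)\le g+2$ and
$|\Gamma|>n(\Gamma)$, then $(A,\Theta)$ is a Jacobian.
\end{theoremalpha}

The hypotheses of \cite{pp2} do not suffice for a gap theorem. For every $g\ge5$ we
construct in \S7 an irreducible, non-simple ppav which is not a Jacobian, and which
carries arbitrarily large theta-general sets with $n(\Gamma)\le g+3$.

The proof of Theorem \ref{A} runs as follows. The points of $\Gamma-\{p,q\}$ define
rational sections of $\OO_\Theta(\Theta)$, whose polar parts span a space of dimension
$n(\Gamma)-g-1$ (Lemma \ref{dimK}). Suppose that there is a pole. The leading coefficients
then map a divisor of $\Theta$ to a projective space of small dimension, so this map has
large fibers. Along a divisor in a fiber, the linear relation among the points of $\Gamma$
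breaks into several relations (Lemma \ref{special}). Iterating this, we find that the polar
parts span at least $g-2$ dimensions (Proposition \ref{key}). Hence in our range there are
no poles, and we are in the extremal case.

\section{Jacobians, Prym varieties and the gap between them}

\subsection{Earlier work}
The Castelnuovo-Schottky Lemma was extended to finite subschemes by Gulbrandsen and Lahoz
\cite{gl}. Like \cite{pp2} and \cite{gr}, that paper concerns the value $n(\Gamma)=g+1$,
and we know of no published version for larger values.

Let $k:A\to\PP^{2^g-1}$ be the Kummer map. When $\Theta$ is irreducible its fibers are the
sets $\{x,-x\}$ (\cite{bl}, \S4.8), and $\Theta$ is normal (\cite{el}, Theorem 1). We will
use two further results.

\begin{theorem}[\cite{gr}, Theorem 3 of the corrected version]\label{grushevsky}
Let $Z$ be a set of $g+2$ points on an irreducible ppav. If $n(Z)=g+1$ and $Z$ is
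Kummer-general, then the ppav is a Jacobian and $Z$ lies on an Abel-Jacobi curve.
\end{theorem}

\begin{theorem}[\cite{kr}, Theorems 1.1 and 1.2]\label{krichever}
An irreducible ppav is a Jacobian if some line meets its Kummer variety in three distinct
points, or is tangent to it at a smooth point and meets it at another point.
\end{theorem}

Theorem \ref{krichever} enters only in the proofs of Theorems \ref{B} and \ref{C}. The idea
of differentiating a linear relation at the system $|\Theta_p+\Theta_q|$ is taken from
\cite{gr}, and the reduction to trisecants at the start of \S6 is modeled on \cite{gr} and
\cite{pp2}. The dimension count in Proposition \ref{key} is in the spirit of Kneser's
theorem for products of linear codes \cite{mz}.

\subsection{The two ends of the range}

\begin{example}[Abel-Jacobi curves]
A set $\Gamma$ as in the Castelnuovo-Schottky Lemma is Kummer-general. Indeed, it lies on
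an Abel-Jacobi curve $C$, and $|\Theta_p+\Theta_q|$ cuts out on $C$ the complete series
$|K_C+p+q|$ (\cite{pp1}, Theorem 4.1). By theta-generality, any $g$ points of
$\Gamma-\{p,q\}$ are cut out on $C$ by a translate of $\Theta$, so they form a non-special
divisor. Hence $\Gamma$ imposes $g+1$ conditions on $|K_C+p+q|$.
\end{example}

\begin{example}[Abel-Prym curves]\label{prym}
Let $\pi:\tilde C\to C$ be a very general \'etale double cover of a curve of genus
$g+1\ge5$, with involution $\iota$, and put $\omega=\omega_{\tilde C}$. The Prym variety
$(P,\Xi)$ has dimension $g$, is simple, and is not a Jacobian. We recall some standard
facts (\cite{mu}, \cite{be}, \cite{bl} Ch.~12; see also \cite{clv}, where the restriction of
$|2\Xi|$ and its translates to $\tilde C$ is studied).
\begin{itemize}
\item The line bundles with norm $\omega_C$ form two translates $P^+,P^-$ of $P$, according
to the parity of $h^0$. Twisting by $\iota t-t$ exchanges them.
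\item We have $\Xi=\{M\in P^+ : h^0(M)\ge2\}$. For general $M\in\Xi$, with basis $s,s'$ of
$H^0(M)$, the tangent hyperplane to $\Xi$ is defined by the anti-invariant part of
$s\cdot\iota^*s'\in H^0(\omega)$.
\item The effective divisors with class in $P^-$ form an irreducible variety, birational to
$P^-$. So every odd lift of a general canonical divisor has $h^0=1$.
\item On the Abel-Prym curve $\tilde C\subset P$ the translates of $\Xi$ restrict to the
bundles $L\in P^-$, and they cut out the divisor of $L$ when $h^0(L)=1$. For
$p\in\tilde C$, the translate $\Xi_p$ restricts to $\vartheta(p-\iota p)$, where
$\vartheta$ is a fixed theta characteristic.
\end{itemize}

A general translate of $2\Xi$ restricts to a non-canonical bundle of degree $4g$, which has
$2g$ sections. Fix general $p,q\in\tilde C$, and let $V$ be the image of
$$H^0(P,\OO(\Xi_p+\Xi_q))\longrightarrow
H^0(\tilde C,\omega(p+q-\iota p-\iota q))\cong\CC^{2g}.$$
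We claim that $\dim V=2g$. Put $V_0=V\cap H^0(\omega(-\iota p-\iota q))$.

A general canonical divisor through $\pi(p)$ and $\pi(q)$ has an odd lift $D=p+q+E$. The lift
$D'=p+q+\iota E$ is odd as well, and $D+D'$ is the divisor of an element of $V$. Hence $V_0$
contains $\pi^*H^0(\omega_C(-\pi(p)-\pi(q)))$, a space of invariant forms of dimension $g-1$.

Next take $M\in\Xi$ general, and a basis $s,s'$ of $H^0(M)$ with $s(\iota p)=s'(q)=0$. The
translates corresponding to $M(p-\iota p)$ and $(\iota^*M)(q-\iota q)$ show that
$s\cdot\iota^*s'\in V_0$. Since the Gauss map of $\Xi$ is dominant, $V_0$ surjects onto the
$g$-dimensional space of anti-invariant forms. Finally $V\ne V_0$, because $V$ has no base
points. This proves the claim.

It follows that any very general set of at least $2g+2$ points of $\tilde C$ is
Kummer-general, with $n=2g$. Its differences are independent over $\ZZ$, so Theorem \ref{B}
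is sharp.

Now take for $\Gamma$ the $2g$ points of a very general divisor $D$ as above. No two of them
differ by a torsion point. A general translate of $2\Xi$ restricts to $L(D)$ with
$L\in P^-$ effective, so $n(\Gamma)\le 2g-1$. On $V$ the set $\Gamma$ imposes
$2g-h^0(D')=2g-1$ conditions. Thus $\Gamma$ is Kummer-general with $n(\Gamma)=2g-1$, and
Theorem \ref{A} is sharp.
\end{example}

\subsection{What remains open}
The conjecture in \cite{pp2} also predicts that equality characterizes Prym varieties. We
do not prove this.

\begin{problem}
Does equality in Theorem \ref{B} imply that $(A,\Theta)$ is a generalized Prym variety?
Does the Jacobian conclusion of Theorem \ref{A} hold for all Kummer-general sets on all
irreducible ppav's?
\end{problem}

\section{Linear relations and their specializations}

From now until the end of \S6, $A=\CC^g/(\ZZ^g+\tau\ZZ^g)$ is \emph{simple}, and $\Gamma$ is
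a finite set \emph{no two of whose points differ by a torsion point}. We lift the points of
$\Gamma$ to $\CC^g$, and take $\Theta$ to be the divisor of Riemann's theta function
$\theta$.

\subsection{Spaces of relations}
For $z\in\CC^g$ we set
$$\RR_z=\Bigl\{h\in\CC^\Gamma \;:\; \sum_{a\in\Gamma}h_a\,\theta(x+a)\,\theta(x+z-a)=0
\hbox{ for all } x\Bigr\}.$$
Let $\vec\theta$ be the vector of second order theta functions, which defines $k$. Riemann's
addition formula reads
\begin{equation}\label{riemann}
\theta(x+a)\,\theta(x+z-a)=\vec\theta(x+z/2)\cdot\vec\theta(a-z/2).
\end{equation}
So $\RR_z$ is the space of linear relations among the vectors $\vec\theta(a-z/2)$, and
$\Gamma$ imposes $|\Gamma|-\dim\RR_z$ conditions on $|\Theta+\Theta_z|$. If $(e_a)$ is the
standard basis of $\CC^\Gamma$, then $e_p-e_q\in\RR_{p+q}$.

\subsection{Varieties over $A$}

\begin{defnot}
A \emph{variety over $A$} is a normal irreducible variety $X$ with a finite morphism to $A$.
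We put $\tilde X=X\times_A\CC^g$, and use the same letter for a point of $\tilde X$ and its
image in $\CC^g$.

A \emph{function of type $a$} on $X$ is a nonzero meromorphic function on $\tilde X$ with the
same constant multipliers as $\theta(x+a)/\theta(x)$. Equivalently, it is a nonzero rational
section of the pull-back of $\OO_A(\Theta_{-a}-\Theta)$. Types add under multiplication.

A prime divisor $D\subset X$ is regarded as a variety over $A$ by normalizing it. Fix a
rational function $t$ on $X$ with $\ord_Dt=1$. The \emph{leading coefficient} of a function
$\varphi$ of type $a$ is the restriction of $t^{-\ord_D\varphi}\varphi$ to $D$. It is again
of type $a$.
\end{defnot}

Simplicity is used through the following well-known facts.

\begin{lemma}\label{simple}
Let $X,X'$ be varieties over $A$.
\begin{enumerate}
\item If $\dim X>0$, no nonzero holomorphic $1$-form on $A$ pulls back to zero on $X$.
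\item If $\dim X>0$ and $a$ is not torsion in $A$, every function of type $a$ on $X$ has a
zero or a pole along some divisor.
\item If $\dim X'+\dim X\ge g$, the difference map $X'\times X\to A$ is surjective.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $\dim X>0$, and let $Y$ be a desingularization of $X$. Since $A$ is simple,
$\operatorname{Alb}Y\to A$ is surjective. This gives (1). Dually,
$\operatorname{Pic}^0A\to\operatorname{Pic}^0Y$ has finite kernel, which gives (2).

For (3), replace $X,X'$ by their images. Suppose that $Z=X'-X$ is not $A$, and let $z$ be a
smooth point of $Z$. At every point of $X'\cap(X+z)$, the tangent space of $X'$ is contained
in the fixed proper subspace $T_zZ$. By (1) this intersection is finite. Hence
$\dim X'+\dim X=\dim Z<g$.
\end{proof}

\subsection{Specialization}
Let $U\subset\CC^g$ be a ball around the origin, $h:U\to\CC^\Gamma$ a holomorphic map, and
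$T\subset\Gamma$ a non-empty subset. For $a\in T$, let $\varphi_a$ be a function of type $a$
on $X'$, and $\psi_a$ a function of type $-a$ on $X$. We say that these functions form an
\emph{$h$-relation on $X'\times X$ with support $T$} if
\begin{equation}\label{rel}
\sum_{a\in T}h_a(x'-x)\,\varphi_a(x')\,\psi_a(x)=0
\end{equation}
on the open subset of $\tilde X'\times\tilde X$ where $x'-x\in U$.

\begin{lemma}\label{special}
Consider an $h$-relation as above.
\begin{enumerate}
\item Let $D\subset X'$ be a prime divisor, and $S\subset T$ the subset where
$\ord_D\varphi_a$ is minimal. Passing to leading coefficients gives an $h$-relation on
$D\times X$ with support $S$. The analogous statement holds for divisors in $X$.
\item Let $X'=X$, let $D\subset X$ be a prime divisor, and $S\subset T$ the subset where
$\ord_D(\varphi_a\psi_a)$ is minimal. Partition $S$ according to the value of
$\ord_D\varphi_a$. Then on each part separately, the leading coefficients form an
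$h$-relation on $D\times D$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), divide (\ref{rel}) by the lowest power of $t(x')$ and restrict to $D$.

For (2), let $\mu$ be the minimum in question, let $\alpha_a=\ord_D\varphi_a$, and denote the
leading coefficients by $\varphi_a^\circ,\psi_a^\circ$. Near a general pair $(d',d)$ of
points of $\tilde D$ with $d'-d\in U$, the functions $t(x')$ and $t(x)$ are part of a
coordinate system on $\tilde X\times\tilde X$. The terms of (\ref{rel}) of lowest total degree
in these two coordinates are
$$\sum_{a\in S}h_a(d'-d)\,\varphi^\circ_a(d')\,\psi^\circ_a(d)\;
t(x')^{\alpha_a}\,t(x)^{\mu-\alpha_a}.$$
The coefficient of each monomial must vanish.
\end{proof}

\begin{lemma}\label{short}
Consider an $h$-relation on $X'\times X$ with support $T$. Assume that no $h_a$ vanishes
identically, and that one of the images of $X'$ and $X$ in $A$ contains the other. Then
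$$|T|\ge\dim X'+\dim X-g+2.$$
\end{lemma}
\begin{proof}
The two cases are symmetric, so assume that the image of $X'$ lies in that of $X$. In
particular the domain of (\ref{rel}) is non-empty. We use induction on $|T|$.

If $T=\{a\}$, then $h_a(x'-x)$ vanishes on this domain. So the difference map is not
surjective, and Lemma \ref{simple}(3) gives the inequality. If $|T|\ge2$ and $\dim X'=0$, the
inequality is trivial. Otherwise, by Lemma \ref{simple}(2), there is a divisor $D\subset X'$
along which the $\varphi_a$ do not all have the same order. Lemma \ref{special}(1) gives a
relation on $D\times X$ with smaller support, and the induction hypothesis applies to it.
\end{proof}

\begin{lemma}\label{diagonal}
Consider an $h$-relation on $X\times X$ with support $T$, in which each product
$\varphi_a\psi_a$ is a constant $c_a$. Then
$$\sum_{a\in T}c_ah_a(0)=0\qquad\hbox{and}\qquad
\sum_{a\in T}c_a\,dh_a(0)+\sum_{a\in T}c_ah_a(0)\,\frac{d\varphi_a}{\varphi_a}=0
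\quad\hbox{on }X,$$
where $dh_a(0)$ is viewed as a translation invariant $1$-form on $A$.
\end{lemma}
\begin{proof}
Restrict (\ref{rel}), and its differential with respect to $x'$, to the diagonal.
\end{proof}

\section{Proof of the gap theorem}

\subsection{The space of polar parts}\label{polar}
Fix distinct points $p,q\in\Gamma$, and translate $\Gamma$ so that $q=0$. Put
$\Gamma'=\Gamma-\{0,p\}$, $\kappa=e_p-e_0\in\RR_p$, and
$$\ell_a(x)=\theta(x+a)\,\theta(x+p-a).$$
For $a\in\Gamma'$, the quotient $\ell_a(x)/\theta(x+p)$ restricts to a nonzero rational section
$s_a$ of $\OO_\Theta(\Theta)$. Recall that $H^0(\OO_\Theta(\Theta))$ has dimension $g$ and
consists of the derivatives $\partial_v\theta$, $v\in\CC^g$. We define
$$\Lambda=\Bigl\{\eta\in\CC^{\Gamma'} : \sum\eta_as_a\hbox{ is regular}\Bigr\},
\qquad K=\Lambda^\perp\subset\CC^{\Gamma'},$$
where orthogonality refers to the standard bilinear form. For $T\subset\Gamma'$ we regard
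$\CC^T$ as a coordinate subspace of $\CC^{\Gamma'}$, and write $\pr_T$ for the projection
onto it.

Suppose that $K\ne0$. Since $\Theta$ is normal, some $s_a$ has a pole along a prime divisor
$\Sigma\subset\Theta$. Let $S\subset\Gamma'$ be the set of those $a$ for which the order of
the pole along $\Sigma$ is maximal. Choose $w$ such that $\partial_w\theta$ does not vanish
on $\Sigma$, and consider on $\Theta$ the functions
\begin{equation}\label{phipsi}
\varphi_a=\frac{\theta(x+a)}{\partial_w\theta(x)},\qquad
\psi_a=\frac{\theta(x+p-a)}{\theta(x+p)},
\end{equation}
of types $a$ and $-a$. Their product is $s_a/\partial_w\theta$. For $a\in S$, let $c_a$ be the
leading coefficient of this product along $\Sigma$. If $\eta\in\Lambda$, then
$\sum\eta_a\varphi_a\psi_a$ has no pole along $\Sigma$, so $\sum_{a\in S}\eta_ac_a=0$. Thus we
have a rational map
\begin{equation}\label{c}
c=(c_a)_{a\in S}:\Sigma\dashrightarrow K\cap\CC^S .
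\end{equation}

\subsection{Kummer-general sets}\label{setup}
Assume for the rest of this section that $\Gamma$ is Kummer-general with respect to the pair
$p,0$. Then $\dim\RR_z$ is constant near $z=p$. So the spaces $\RR_{p-u}$ form a trivial
holomorphic vector bundle $\RR$ over a small ball $U\ni u$ centered at the origin. Each
section $h$ of $\RR$ satisfies
\begin{equation}\label{basic}
\sum_{a\in\Gamma}h_a(x'-x)\,\theta(x'+a)\,\theta(x+p-a)=0\qquad\hbox{for }x'-x\in U.
\end{equation}

Call $a\in\Gamma$ \emph{free} if $h_a\equiv0$ for all sections $h$. The points $0$ and $p$ are
not free, since $\kappa\in\RR_p$. Removing the free points does not change $\RR$. It therefore
preserves Kummer-generality, and lowers both $|\Gamma|$ and $n(\Gamma)$ by the number of
points removed.

Fix a section $h^\kappa$ with $h^\kappa(0)=\kappa$.

\begin{lemma}\label{dimK}
We have $\dim K=n(\Gamma)-g-1$. Moreover, $\Lambda$ is spanned by the projections to
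$\CC^{\Gamma'}$ of $\RR_p$ and of the vectors $\partial_vh^\kappa(0)$, $v\in\CC^g$.
\end{lemma}
\begin{proof}
The $\ell_a$, $a\in\Gamma$, span a subspace of $H^0(\OO_A(\Theta+\Theta_{-p}))$ of dimension
$n(\Gamma)$. The kernel of restriction to $\Theta$ is spanned by $\ell_0=\ell_p$. Hence the
$s_a$ span a space of dimension $n(\Gamma)-1$, and the relations among them form the
projection of $\RR_p$.

Differentiate (\ref{basic}) for $h^\kappa$ with respect to $x'$, and put $x'=x\in\Theta$. This
gives
$$\sum_{a\in\Gamma'}\partial_vh^\kappa_a(0)\,s_a=\partial_v\theta .$$
So the span of the $s_a$ contains all of $H^0(\OO_\Theta(\Theta))$, and both assertions follow.
\end{proof}

The next result is the main step.

\begin{proposition}\label{key}
Assume that $\Gamma$ has no free points and that $K\ne0$. Then, with $S$ as in
\S\ref{polar},
$$\dim (K\cap\CC^S)\ge g-2 .$$
\end{proposition}
\begin{proof}
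In this proof a \emph{relation} is a collection of functions which is an $h$-relation for
every section $h$ of $\RR$.

\noindent\emph{Step 1. Relations on $\Sigma$.}
The terms $a=0$ and $a=p$ of (\ref{basic}) vanish on $\Theta\times\Theta$. So the functions
(\ref{phipsi}) form a relation on $\Theta\times\Theta$ with support $\Gamma'$. Lemma
\ref{special}(2) gives a partition $\cP_0$ of $S$, each part of which supports a relation on
$\Sigma\times\Sigma$. We keep the notation $\varphi_a,\psi_a$ for the leading coefficients, so
that $\varphi_a\psi_a=c_a$. Since there are no free points, a general section $h$ has no
identically zero coordinate. Lemma \ref{short}, applied to one part, then gives
\begin{equation}\label{size}
|S|\ge 2(g-2)-g+2=g-2 .
\end{equation}

\noindent\emph{Step 2. Restriction to a fiber.}
Let $\Sigma^\circ$ be the dense open subset of $\Sigma$ where the $\varphi_a,\psi_a$, $a\in S$,
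are regular and nonzero. Let $K_0\subset K\cap\CC^S$ be the span of $c(\Sigma^\circ)$. We may
assume that $\dim K_0\le g-2$. For a partition $\cP$ of $S$, put
$$K_{\cP}=\bigoplus_{T\in\cP}\pr_T(K_0)\subset\CC^S .$$
This space contains $K_0$, and it can only grow when $\cP$ is refined.

Fix $y\in\Sigma^\circ$. Consider pairs $(W,\cP)$, where $W$ is a variety over $A$ of positive
dimension and $\cP$ is a partition of $S$, such that:
\begin{enumerate}
\item[(a)] each part of $\cP$ supports a relation on $W\times W$ in which $\varphi_a\psi_a$ is
the constant $c_a(y)$;
\item[(b)] $\dim W+\dim K_\cP\ge g-1$.
\end{enumerate}
Such a pair exists. Take $\cP=\cP_0$, and let $W$ be the normalized closure of a component
through $y$ of the fiber of $[c]:\Sigma^\circ\to\PP(K_0)$. Then
$\dim W\ge g-1-\dim K_0\ge1$, which gives (b). On $W$ the rational function $c_a/c_a(y)$ does
not depend on $a$. Dividing all the $\psi_a$ by it gives (a).

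\noindent\emph{Step 3. Descent.}
Suppose that $(W,\cP)$ is such a pair, with $\dim W\ge2$ and $K_\cP\ne\CC^S$. Choose a nonzero
vector $\eta\in\CC^S$ orthogonal to $K_\cP$, with minimal support. The orthogonal of $K_\cP$
in $\CC^S$ is stable under $\pr_T$ for $T\in\cP$. So the support of $\eta$ lies in a single
part of $\cP$. It contains two distinct elements $a,b$, because $\eta$ is orthogonal to
$c(y)$, which has no zero coordinate in $S$.

By Lemma \ref{simple}(2) there is a prime divisor $D\subset W$ with
$\ord_D\varphi_a\ne\ord_D\varphi_b$. Let $\cP'$ be the refinement of $\cP$ defined by the
orders of the functions $\varphi$ along $D$. All the products $\varphi\psi$ are nonzero
constants, so Lemma \ref{special}(2) shows that $(D,\cP')$ satisfies (a).

If $K_{\cP'}$ were equal to $K_\cP$, the argument just given would place the support of $\eta$
in a single part of $\cP'$. But $\cP'$ separates $a$ from $b$. Hence
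$\dim K_{\cP'}>\dim K_\cP$, and $(D,\cP')$ satisfies (b).

Repeating this, we reach a pair with $\dim W=1$ or $K_\cP=\CC^S$. By (b) in the first case, and
by (\ref{size}) in the second,
\begin{equation}\label{big}
\dim K_\cP\ge g-2 .
\end{equation}

\noindent\emph{Step 4. Conclusion.}
Let $T$ be a part of this last partition. The first equation of Lemma \ref{diagonal} says that
$\pr_Tc(y)$ is orthogonal to $\RR_p$. Since $h^\kappa_a(0)=0$ for $a\in\Gamma'$, the second
equation says that the invariant form $\sum_{a\in T}c_a(y)\,dh^\kappa_a(0)$ vanishes on $W$. By
Lemma \ref{simple}(1) this form is zero. Lemma \ref{dimK} now gives
\begin{equation}\label{inK}
\pr_Tc(y)\in K\qquad\hbox{for all }T\in\cP .
\end{equation}

For each $y\in\Sigma^\circ$ we have found a partition satisfying (\ref{big}) and (\ref{inK}).
There are finitely many partitions of $S$, so one of them occurs for a Zariski dense set of
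points $y$. The corresponding vectors $c(y)$ span $K_0$. Hence $K_\cP\subset K\cap\CC^S$ for
that partition, and (\ref{big}) completes the proof.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\Gamma_0$ be the set of points of $\Gamma$ which are not free. For $\Gamma_0$, Lemma
\ref{dimK} gives $\dim K=n(\Gamma_0)-g-1\le g-3$. By Proposition \ref{key}, $K=0$. Thus
$$n(\Gamma_0)=g+1\qquad\hbox{and}\qquad|\Gamma-\Gamma_0|=n(\Gamma)-g-1 .$$

Choose $Z\subset\Gamma_0$ with $g+2$ elements, containing $0$ and $p$, such that the $\ell_a$,
$a\in Z$, span a space of dimension $g+1$. By Theorem \ref{grushevsky}, $A$ is a Jacobian and
$Z$ lies on an Abel-Jacobi curve $C$.

Let $b\in\Gamma_0-Z$. By (\ref{riemann}), $\ell_b$ is not proportional to $\ell_0$. So we can
exchange $b$ with a point of $Z-\{0,p\}$ without changing the span. The new set lies on an
Abel-Jacobi curve which shares at least $g+1$ points with $C$. By the Torelli theorem every
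Abel-Jacobi curve is a translate of $\pm C$, and two distinct ones meet in at most two points.
Hence $b\in C$, and so $\Gamma_0\subset C$.

The whole curve $C$ imposes only $g+1$ conditions, so it contains no free point. Finally, an
Abel-Jacobi curve containing $|\Gamma_0|\ge g+2$ points of $\Gamma$ contains the support of a
nonzero element of $\RR_z$ for general $z$. This support lies in $\Gamma_0$ and has at least
three points. So the curve is $C$.
\end{proof}

\section{The bound $2g$}

When $\dim K=g-2$, the fibers in Step 2 may be curves, and the descent cannot start. A second
linear relation makes up for this, through its residues.

\begin{proof}[Proof of Theorem \ref{B}]
We use the notation of \S\ref{polar} and \S\ref{setup}, and we may remove the free points.
Suppose that $n(\Gamma)\le2g-1$, so that $\dim K\le g-2$.

We first note a fact which uses only that $A$ is not a Jacobian:
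\begin{equation}\label{nocoord}
K\hbox{ is not contained in any coordinate hyperplane of }\CC^{\Gamma'}.
\end{equation}
Otherwise some $s_a$ is regular, say $s_a=\partial_v\theta$. Then on $A$ we have
$$\ell_a=\theta(x+p)\,\partial_v\theta(x)-\theta(x)\,\partial_v\theta(x+p)+\lambda\ell_0$$
for a constant $\lambda$. By (\ref{riemann}) this means that
$\vec\theta(a-p/2)=\partial_v\vec\theta(-p/2)+\lambda\,\vec\theta(-p/2)$. So the line joining
the distinct points $k(-p/2)$ and $k(a-p/2)$ is tangent to $k(A)$ at the first one, which is a
smooth point. This contradicts Theorem \ref{krichever}.

In particular $K\ne0$. Proposition \ref{key} gives $K\subset\CC^S$, hence $S=\Gamma'$ by
(\ref{nocoord}). Take a pair $(W,\cP)$ as in Step 2 of its proof. Let $h$ be any section of
$\RR$, and let $T\in\cP$. Taking residues in the second equation of Lemma \ref{diagonal}, we
get
$$\sum_{a\in T}c_a(y)\,h_a(0)\operatorname{div}(\varphi_a)=0$$
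as a divisor on $W$ with complex coefficients.

If the integers $m_a$ are not all zero, the product $\prod\varphi_a^{m_a}$ has type
$\sum m_aa$, which is not torsion by hypothesis. By Lemma \ref{simple}(2), the divisors
$\operatorname{div}(\varphi_a)$ are therefore independent over $\ZZ$, and hence over $\CC$. It
follows that $h_a(0)=0$ for all $a\in\Gamma'$. Thus $\RR_p$ is spanned by $\kappa$, and
$|\Gamma|=n(\Gamma)+1$. This is a contradiction.
\end{proof}

\section{Sets of $g+3$ points}

Without Kummer-generality the bundle $\RR$ is not available. For $g+3$ points it is enough to
know that some $e_p-e_q$ is a limit of relations for general $z$, and this can be proved.

\begin{proof}[Proof of Theorem \ref{C}]
Suppose that $A$ is not a Jacobian, so that $g\ge4$. Replace $\Gamma$ by a minimal subset with
$|\Gamma|>n(\Gamma)$. Then $|\Gamma|\le g+3$, and for general $z$ the space $\RR_z$ is spanned
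by one vector with no zero coordinate. By Cramer's rule it is spanned by $H(z)$, where
$H:\CC^g\to\CC^\Gamma$ is holomorphic. The quasi-periodicity of $\theta$ shows that $H_a/H_b$
has type $a-b$. Let $\mathcal Z\subset\CC^g\times\PP(\CC^\Gamma)$ be the closure of the graph
of $[H]$. It is irreducible of dimension $g$, and it lies in
$$\mathcal Y=\{(z,[h]) : h\in\RR_z\}.$$

\noindent\emph{Step 1. $\mathcal Z$ contains a point $(p+q,[e_p-e_q])$.}
Consider a variety $X$ over $A$, a subset $T\subset\Gamma$, and functions $\eta_a$ of type $a$
on $X$, for $a\in T$, such that $(x,[\eta(x)])\in\mathcal Z$ for general $x\in\tilde X$. Such
data exist with $X=A$ and $T=\Gamma$. We always have $|T|\ge2$, because $\vec\theta$ has no
zeros.

If $\dim X>0$, Lemma \ref{simple}(2) gives a divisor along which the $\eta_a$ do not all have
the same order. Since $\mathcal Z$ is closed, the leading coefficients of those of minimal
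order give data of the same kind on this divisor, with a smaller set $T$. After $g$ steps we
find $(z,[h])\in\mathcal Z$ such that $h$ has two or three nonzero coordinates.

If there are three, the corresponding points $k(a-z/2)$ are collinear. They are also distinct:
if two of them were equal then all three would be, while $k$ has degree two. Theorem
\ref{krichever} excludes this. So $k(p-z/2)=k(q-z/2)$ for two distinct points $p,q\in\Gamma$.
After adjusting the lifts, $z=p+q$ and $[h]=[e_p-e_q]$. We translate so that $q=0$, and use the
notation of \S\ref{polar}.

\noindent\emph{Step 2. $K$ is a line.}
The Zariski tangent space of $\mathcal Y$ at $(p,[\kappa])$ has dimension at least $g$. It
consists of pairs $(-v,\eta)\in\CC^g\times(\CC^\Gamma/\CC\kappa)$ satisfying
$$\sum_{a\in\Gamma}\eta_a\ell_a
=\theta(x+p)\,\partial_v\theta(x)-\theta(x)\,\partial_v\theta(x+p).$$
Restricting to $\Theta$, we see that $(\eta_a)_{a\in\Gamma'}$ lies in $\Lambda$. If this vector
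is zero, then $v=0$ and $\eta\in\CC\kappa$. Hence $\dim\Lambda\ge g$, and
$\dim K\le|\Gamma'|-g\le1$.

By (\ref{nocoord}), $K$ is spanned by a vector with no zero coordinate, and $|\Gamma'|=g+1$. In
(\ref{c}) we therefore have $S=\Gamma'$, and the $c_a$ are constant multiples of one another.

\noindent\emph{Step 3. Two relations with disjoint supports.}
Put $h(u)=H(p-u)$, so that (\ref{basic}) holds. Restricting $x'$ to $\Theta$ gives an
$h$-relation on $\Theta\times A$ with support $\Gamma-\{0\}$. Restricting $x$ to $\Theta$ gives
one on $A\times\Theta$ with support $\Gamma-\{p\}$.

Specialize both to $\Sigma$, using Lemma \ref{special}(1). For $a\in\Gamma'$ the section $s_a$
has a pole along $\Sigma$. So $\theta(x+a)$ and $\theta(x+p-a)$ both vanish there to lower
order than $\theta(x+p)$, and the new supports $T^+,T^-$ lie in $\Gamma'$. Since
$\ord_\Sigma(\varphi_a\psi_a)$ does not depend on $a\in\Gamma'$, they are the subsets of
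$\Gamma'$ where $\ord_\Sigma\varphi_a$ is minimal and maximal, respectively.

If these orders are not all equal, then $T^+$ and $T^-$ are disjoint. By Lemma \ref{short} each
has at least $g$ elements, which is impossible as $|\Gamma'|=g+1$. So $T^+=T^-=\Gamma'$.

By Lemma \ref{simple}(2), there is a divisor $D\subset\Sigma$ along which the leading
coefficients of the $\varphi_a$ do not all have the same order. On the other hand,
$\ord_Dc_a$ does not depend on $a$. Specializing once more, we get $h$-relations on
$D\times A$ and $A\times D$ whose supports are disjoint subsets of $\Gamma'$. By Lemma
\ref{short} each has at least $g-1$ elements. Hence $2g-2\le g+1$, which contradicts $g\ge4$.
\end{proof}

\section{Appendix: theta-general sets on non-simple abelian varieties}

\begin{proposition}
For every $g\ge5$ there is an irreducible ppav of dimension $g$, not a Jacobian, which contains
arbitrarily large theta-general sets $\Gamma$ with $n(\Gamma)\le g+3$.
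\end{proposition}
\begin{proof}
Let $f:C\to E$ be a double cover of an elliptic curve by a curve of genus $g-2$. Let $J=J(C)$,
with norm map $\operatorname{Nm}:J\to E$, and put
$L=\OO_J(\Theta_C+\operatorname{Nm}^{-1}(0))$. Then $L\cdot C=g$ and $\chi(L)=3$. Let $(B,M)$ be
a $(1,3)$-polarized abelian surface of Picard number one with $\operatorname{Hom}(B,J)=0$.

We use a standard gluing construction (cf.\ \cite{de}). Let $A$ be the quotient of $J\times B$
by the graph of an antisymplectic isomorphism between the kernels of the two polarizations. It
has a principal polarization $\Theta$, for which $J$ and $B$ are complementary subvarieties.
The theta function pulls back to $\sum_{i=1}^3\sigma_i\otimes\sigma'_i$, for suitable bases of
$H^0(L)$ and $H^0(M)$. Since $|M|$ maps $B$ onto $\PP^2$, the translates of $\Theta$ cut out on
$J$ all members of all translates of $|L|$.

\noindent\emph{The sets $\Gamma$.}
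A general translate $L'$ of $L$ restricts to a general bundle of degree $g$ on $C$, which has
three sections. We claim that $|L'|$ cuts out the complete series. For general $e\in E$ it cuts
out a divisor containing $f^*e$, namely the trace of $\operatorname{Nm}^{-1}(e)$ plus a
translate of $\Theta_C$. So if the series were incomplete, it would be a pencil composed with
$f$. Then $L'|_C\cong\OO_C(f^*F+G)$, with $F$ and $G$ effective of degrees $2$ and $g-4$. Such
bundles depend on at most $g-3$ parameters, and this proves the claim.

Thus a general effective divisor of degree $g$ on $C$ is cut out by a translate of $\Theta$.
Hence a general set $\Gamma\subset C$ of more than $g$ points is theta-general. By Riemann-Roch
on $C$, $n(\Gamma)\le 2g+1-(g-2)=g+3$.

\noindent\emph{Irreducibility.}
Suppose that $A=A_1\times A_2$ as a ppav. Since $B$ is simple and
$\operatorname{Hom}(B,J)=0$, it lies in one factor, say $A_1$. Then $A_2\subset J$, and
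$L|_{A_2}$ is principal. As $L(-\Theta_C)$ is nef, $\Theta_C|_{A_2}$ is principal too. So $A_2$
is $0$ or $J$, and $\chi(L)=3$ excludes the second case.

\noindent\emph{$A$ is not a Jacobian.}
Suppose that $A=J(X)$. The direct image of $X$ under $A\cong\widehat A\to\widehat B$ has the
class of the polarization dual to $M$, which is of type $(1,3)$. This class is indivisible, so
$X$ is birational to a curve of arithmetic genus $4$. This contradicts $g\ge5$.
\end{proof}

\end{document}
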